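\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xs}{\xi_{std}}
\newcommand{\Push}{\operatorname{Push}}
\newcommand{\lk}{\operatorname{lk}}

\title{A universal transverse knot with ten crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the transverse closure of the braid $\sigma_1^4\sigma_2\sigma_1^3\sigma_2^2$, which is the positive knot $10_{139}$, is universal: every closed contact 3-manifold is a contact covering of $(S^3,\xs)$ branched along it. It belongs to an infinite family of universal transverse knots of braid index three, the least possible value. We also show that a closed 3-braid together with its axis is a universal transverse link if and only if the braid is pseudo-Anosov.
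\end{abstract}

\maketitle

\section{Introduction}

A link in $S^3$ is called \emph{universal} if every closed orientable 3-manifold covers $S^3$ branched along it. The first example was found by W.~Thurston \cite{Thurston} in 1982. Hilden, Lozano and Montesinos then found universal knots \cite{HLM83}, and showed that the figure-eight knot is one of them \cite{HLM85}.

Branched coverings entered contact topology with J.~Gonzalo \cite{Gonzalo}, who pulled back contact structures when the branch set is transverse. E.~Giroux \cite{Giroux} proved that every contact 3-manifold arises in this way from some transverse link in $(S^3,\xs)$. A transverse link is \emph{universal} if it serves for all contact 3-manifolds at once. In 2013, M.~Casey \cite{Casey} asked whether such links exist, and proved that no transverse figure-eight knot is universal.

R.~Casals and J.~Etnyre \cite{CE} constructed a universal transverse link with four components. They asked for a knot, and for sufficient conditions for universality. J.~Rodr\'iguez-Viorato \cite{RV} proved that a universal transverse knot exists. His knot is the output of an algorithm that removes one component at a time, at the cost of a very large number of crossings. Later, S.~Zapata \cite{Zapata} ruled out infinitely many twist knots, and recorded the search for a manageable universal transverse knot as open.

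Here we give explicit examples, with optimal braid index. For $q\geq 1$, let $K_q$ be the transverse closure of the 3-braid
\[
\sigma_1^{4q}\,\sigma_2\,\sigma_1^{3}\,\sigma_2^{2}.
\]
The knot $K_1$ is the positive knot $10_{139}$ of the tables.

\begin{thm}\label{thm:main}
The transverse knots $K_q$ are universal and pairwise distinct. No transverse knot of braid index less than three is universal.
\end{thm}

\begin{proof}
By Giroux's theorem, any contact 3-manifold is a contact covering of $(S^3,\xs)$ branched along some transverse link $L$. Composing with the covering of Theorem \ref{thm:all-links} below, we get a contact covering branched along $K_q$. As a closed positive 3-braid with $4q+6$ crossings, $K_q$ has genus $2q+2$, so these knots are distinct. A knot of braid index at most two has a Seifert fibered exterior, and Lemma \ref{lem:graph} shows that it is not universal.
\end{proof}

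The next theorem strengthens \cite[Theorem 1.2]{RV}, where the branch knot depends on $L$.

\begin{thm}\label{thm:all-links}
Fix $q\geq1$. For every transverse link $L$ in $(S^3,\xs)$ there is a contact covering $\varphi\colon(S^3,\xs)\to(S^3,\xs)$ branched along $K_q$ such that $L\subset\varphi^{-1}(K_q)$.
\end{thm}

Our method also gives sufficient conditions of the kind requested in \cite[Problem (b)]{CE}. For a braid $\beta$, let $L(\beta)$ be the transverse link formed by the closure $\widehat\beta$ and the braid axis.

\begin{thm}\label{thm:axis}
Let $\beta$ be a braid on $n$ strands.
\begin{enumerate}
\item Suppose that $n=3$, or that $n$ is prime and $\widehat\beta$ is a knot. Then $L(\beta)$ is universal if and only if $\beta$ is pseudo-Anosov.
\item For any $n$, the link $L(\beta)$ is universal if some pure power of $\beta$ has three strands that form a pseudo-Anosov braid, or three strands whose three linking numbers are distinct.
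\end{enumerate}
In all these universal cases, Theorem \ref{thm:all-links} holds with $L(\beta)$ in place of $K_q$.
\end{thm}

For example, $L(\sigma_1\sigma_2^{-1})$ is a universal transverse link with two components and six crossings. We also obtain a positive answer to a question of M.~Kegel and I.~Nonino \cite[Question 1.10]{KN}, who asked for a universal transverse knot determined by one of its cyclic branched coverings.

\begin{cor}
For all odd primes $p$, with at most two exceptions, $K_1$ is determined up to transverse isotopy by the contactomorphism type of its $p$-fold cyclic branched covering.
\end{cor}

\begin{proof}
It is shown in \cite[Section 5]{KN} that this holds for every prime transverse knot that is determined by its smooth type and its self-linking number. The knot $10_{139}$ is prime. As a closed positive braid, $K_1$ is fibered, supports $\xs$ and attains the Bennequin bound. By Etnyre and Van Horn-Morris \cite{EVHM}, such a representative is unique in its smooth type.
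\end{proof}

Two questions remain open. We do not know the least crossing number of a universal transverse knot; in particular, we do not decide the case of the positive knot $5_2$, the simplest twist knot left open in \cite{Zapata}. We also do not know whether $L(\beta)$ is universal for every pseudo-Anosov braid $\beta$.

We follow the strategy of \cite{HLM85,CE,RV}, which is to find links inside the preimage of the branch set. As in \cite{RV}, we do so with coverings of a disk by a disk. However, we use neither the link of \cite{CE} nor the main theorem of \cite{RV}.

In Section \ref{sec:contact} we pass from contact coverings to braids, and reduce Theorem \ref{thm:all-links} to two statements. The first is a criterion in terms of three linking numbers, which we prove in Section \ref{sec:any-braid} and use in Section \ref{sec:axis} to obtain Theorem \ref{thm:axis}. The second says that a four-fold covering of $K_q$ meets this criterion. It is proved in Section \ref{sec:knots}.

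\section{From contact coverings to braids}\label{sec:contact}

Contact manifolds are closed, connected and oriented, and contact structures are positive and cooriented. Transverse links are oriented by the coorientation. In a covering branched along $L$, we allow components of the preimage of $L$ to be unramified.

\subsection{Contact coverings}

\begin{thm}[\cite{Gonzalo,Geiges,ON,Gironella}]\label{thm:pullback}
Let $\varphi\colon M\to N$ be a covering branched along a link $L$ transverse to the contact structure $\ker\alpha$. There is a path of 1-forms $\alpha_s$, $s\in[0,1]$, with $\alpha_0=\varphi^*\alpha$ and $\alpha_s$ contact for $s>0$. The isotopy class of $\ker\alpha_s$, $s>0$, depends neither on $s$ nor on the path.
\end{thm}

With this contact structure on $M$, we call $\varphi$ a \emph{contact covering}. One can take $\alpha_s=\varphi^*\alpha+s\varepsilon\eta$ with $\varepsilon>0$ small. Here $\eta$ is a sum of terms $\chi(r)r^2d\vartheta$, one for each ramified component, where $(r,\vartheta)$ are polar coordinates on normal disks and $\chi$ is a cutoff function. Since the perturbation is small, $\varphi^{-1}(L)$ is a transverse link.

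If $\varphi'$ is a contact covering of $M$ branched along a sublink of $\varphi^{-1}(L)$, then $\varphi\circ\varphi'$ is a contact covering branched along $L$. This fact is also used in \cite{RV}. It follows by applying the theorem to $\varphi'^*\alpha_s+\varepsilon'(s)\eta'$, with $\varepsilon'(s)$ tending to zero fast enough.

\begin{defn}
Let $L,L'$ be transverse links in $(S^3,\xs)$. We say that $L$ \emph{dominates} $L'$, and write $L\succeq L'$, if there is a contact covering $\varphi\colon(S^3,\xs)\to(S^3,\xs)$ branched along $L$ with $L'\subset\varphi^{-1}(L)$.
\end{defn}

Domination is transitive, and depends only on the links up to contactomorphism of $(S^3,\xs)$. By Giroux's theorem, a link that dominates all transverse links is universal. In the other direction we have the following standard obstruction.

\begin{lem}\label{lem:graph}
If the exterior of $L$ is Seifert fibered, or more generally a graph manifold, then $L$ is not universal.
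\end{lem}

\begin{proof}
A covering branched along $L$ is a Dehn filling of a finite covering of the exterior. It therefore has simplicial volume zero, and is not hyperbolic. But every closed oriented hyperbolic 3-manifold carries a contact structure.
\end{proof}

\subsection{Braids and their axes}

We regard a braid as a motion of points in a disk $D$, or as a mapping class of the marked disk fixing $\partial D$. Products are read from left to right, and positive half-twists are counterclockwise. The full twist is denoted by $\Delta^2$. A \emph{sub-braid} is obtained by keeping an invariant set of strands and forgetting the others. The linking number of two strands of a pure braid is the winding number of their difference.

When the points are the vertices of a convex polygon, numbered counterclockwise, we write $[ij]$ for the half-twist along the chord joining $i$ and $j$. These are the generators of Birman, Ko and Lee \cite{BKL}, and $\sigma_i=[i,i+1]$. Disjoint chords give commuting half-twists, and for $i,j,k$ in counterclockwise order we have
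\begin{equation}\label{eq:bkl}
[jk][ij]=[ij][ik]=[ik][jk].
\end{equation}

Write $S^3=\{|z|^2+|w|^2=1\}\subset\mathbb{C}^2$, so that $\xs$ is the kernel of
\[
\alpha_{std}=|z|^2\,d\arg z+|w|^2\,d\arg w .
\]
The axis $A=\{w=0\}$ is the binding of an open book whose pages are the disks on which $\theta=\arg w$ is constant. The closure $\widehat\beta$ is transverse when placed near the circle $z=0$, and $L(\beta)=\widehat\beta\cup A$. Every transverse link is transversely isotopic to a closed braid \cite{Bennequin}. Conjugation and positive destabilization preserve the transverse isotopy class of $\widehat\beta$.

Call a contact form $\alpha$ \emph{adapted} to a closed braid if $\alpha$ is positive on the braid and on $A$, and $d\alpha$ is positive on the pages.

\begin{lem}\label{lem:adapted}
If $\alpha$ is adapted to $\widehat\beta$, then $(S^3,\ker\alpha,\widehat\beta\cup A)$ is contactomorphic to $(S^3,\xs,L(\beta))$.
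\end{lem}

\begin{proof}
We use Giroux's proof that an open book supports a unique contact structure (see \cite{Etnyre}). It joins two adapted forms through contact forms, by adding to both a large multiple of $f\,d\theta$, for a suitable $f\geq0$, and then interpolating linearly. All these forms are positive on $A$, and also on $\widehat\beta$, since $\theta$ increases along $\widehat\beta$. The claim follows from Gray stability and the extension of transverse isotopies to contact isotopies.
\end{proof}

By a \emph{disk covering} we mean a branched covering $\phi\colon\widetilde D\to D$, with $\widetilde D$ a disk, whose branch values are among the marked points. A braid $\beta$ \emph{lifts} to $\widetilde\beta$ if they are represented by homeomorphisms that fix the boundaries pointwise and are intertwined by $\phi$. The strands of $\widetilde\beta$ are all the preimages of the marked points. Products lift to products. If $\phi$ has degree $d$, then $\Delta^{2d}$ lifts to $\Delta^2$.

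The next statement is Casey's description of contact coverings by open books \cite{Casey}, in the form we need.

\begin{prop}\label{prop:moves}
If $\beta$ lifts to $\widetilde\beta$ under a disk covering, then $\widehat\beta$ dominates the closure of $\widetilde\beta$, and $L(\beta)\succeq L(\widetilde\beta)$. Moreover, $L(\beta)\succeq L(\beta^k)$ for $k\geq1$, and $L(\beta)\succeq L(\gamma)$ for every sub-braid $\gamma$ of $\beta$.
\end{prop}

\begin{proof}
In the first case $\phi$ induces a covering of mapping tori, which extends over the axes with no further branching. For $\beta^k$ we use the $k$-fold cyclic covering along $A$. Both coverings send disk pages to disk pages. In the definition of $\eta$, choose the normal disks of the ramified strands inside the pages, and let $\vartheta$ be the page angle near the axis. Then $\varphi^*\alpha_{std}+\varepsilon\eta$ is adapted to the lifted braid for small $\varepsilon$, and Lemma \ref{lem:adapted} applies. For sub-braids, use the identity map.
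\end{proof}

\subsection{Rich braids}

Lifting a braid usually requires passing to a power, and it changes the number of full twists. The following notion is insensitive to both.

\begin{defn}
A braid $\beta$ is \emph{rich} if $L(\beta^k\Delta^{2l})\succeq L(\delta)$ for all $k\geq1$, all $l\in\Z$ and all braids $\delta$.
\end{defn}

If $\beta$ is rich, then $L(\beta)$ dominates every transverse link.

\begin{lem}\label{lem:inherit}
A braid $\beta$ is rich if one of the following is rich:
\begin{enumerate}
\item a braid $\beta^a\Delta^{2b}$ with $a\geq1$;
\item a sub-braid of $\beta$;
\item a lift $\widetilde\beta$ of $\beta$ under a disk covering.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:moves}. For (1), note that $(\beta^k\Delta^{2l})^a=(\beta^a\Delta^{2b})^k\Delta^{2(al-bk)}$. For (2), the full twist restricts to the full twist. For (3), if the degree is $d$, then $(\beta^k\Delta^{2l})^d$ lifts to $\widetilde\beta^{kd}\Delta^{2l}$.
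\end{proof}

We will use this lemma constantly, often without mention.

\subsection{Proof of Theorem \ref{thm:all-links}}

We need the following two statements.

\begin{thm}\label{thm:three}
A pure 3-braid whose three linking numbers are distinct is rich.
\end{thm}

\begin{prop}\label{prop:cover}
For every $q\geq1$ there is a braid $\gamma$ such that $K_q\succeq L(\gamma)$, and $\gamma^{2q+2}$ is a pure braid with three strands whose linking numbers are $0$, $1$ and $2$.
\end{prop}

Given these, $\gamma$ is rich by Lemma \ref{lem:inherit}. So $L(\gamma)$ dominates every transverse link, and by transitivity so does $K_q$. This is Theorem \ref{thm:all-links}.

\section{Every braid as a sub-braid of a lift}\label{sec:any-braid}

In this section we prove Theorem \ref{thm:three}. We first show that one particular braid is rich, and then reduce the general case to it.

\subsection{Pushing a point}

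Let $p_1,\dots,p_m,t$ be points of $D$, and let $F=\pi_1(D-\{p_1,\dots,p_m\},t)$. For $w\in F$, let $\Push(w)$ be the pure braid in which the $p_i$ stay fixed and $t$ travels along $w$. Every pure braid that becomes trivial after forgetting one strand has this form.

A \emph{meridian basis} of $F$ is a free basis $x_1,\dots,x_m$ in which $x_i$ is a positive meridian of $p_i$. The exponent sum of $x_i$ in $w$ is the linking number of $t$ and $p_i$, and forgetting $p_i$ amounts to setting $x_i=1$. For $m=2$, any two meridian bases are simultaneously conjugate. This is Nielsen's theorem that an automorphism of the free group of rank two acting trivially on homology is inner (see \cite{LS}). Hence, for $m=2$, a word in a meridian basis determines a braid up to conjugation.

The braid $\Push(w)$ lifts under every disk covering branched over the $p_i$. In the lift, the preimages of the $p_i$ stay fixed, and the preimages of $t$ follow the lifts of $w$.

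\subsection{The first rich braid}

Take $m=2$. Let $z$ be a counterclockwise circle through $t$ that encloses $p_1$ and $p_2$. Let $y$ be the meridian of $p_2$ along an arc $e$ from $t$ to $p_2$ inside this circle, and let $x=zy^{-1}$. Then $x,y$ is a meridian basis. Put
\[
\omega=\Push(y^{-2}z).
\]
This braid is conjugate to $\Push(y^{-1}x)$.

\begin{prop}\label{prop:omega}
The braid $\omega$ is rich.
\end{prop}

The proof takes three steps. Fix $k\geq1$ and $l\in\Z$.

\subsubsection*{Step 1. A rotation with chords}

Consider a regular polygon with vertex set $\Z/d$, and $r$ pairwise disjoint chords $c_1,\dots,c_r$. Define a covering of $D$ of degree $d$, branched over $p_1,p_2$, by sending $z$ to the cycle $i\mapsto i+1$, and $y$ to the product of the $r$ transpositions given by the chords. Since the chords do not cross, each transposition splits a cycle in two, and so $x$ has $r+1$ cycles. The covering surface is connected and has Euler characteristic $d-r-(d-r-1)=1$. Hence it is a disk.

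The preimage of $z$ is a circle through the $d$ preimages of $t$. The components of the preimage of $e$ that contain ramification points are disjoint arcs inside this circle, with the same endpoints as the chords. Keep only the strands over $t$. Then these arcs are isotopic to the chords, so $y$ lifts to $[c_1]\cdots[c_r]$. Also, $z$ lifts to the rotation $\rho$ by the angle $2\pi/d$. Therefore the lift of $\omega$ has the sub-braid
\[
C\rho,\qquad\text{where }C=[c_1]^{-2}\cdots[c_r]^{-2}.
\]

\subsubsection*{Step 2. Any pure braid, up to full twists}

Let $\gamma$ be a pure braid on $m\geq2$ strands. The squares $[ij]^2$ generate the pure braid group, and the central element $\Delta^2$ is the product of all of them in a suitable order. So each $[ij]^2\Delta^{-2}$ is a product of inverses of generators. Thus, for every large enough $n$, we can write
\[
\gamma\Delta^{-2n-2}=[i_1j_1]^{-2}\cdots[i_rj_r]^{-2}.
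\]
Put $B=2^{m+1}$ and $d=(r+1)B$. Apply Step 1 with the disjoint chords
\[
c_s=\{sB+2^{i_s},\ sB+2^{j_s}\},\qquad s=1,\dots,r.
\]
Since $\rho^d=\Delta^2$, we have
\[
(C\rho)^d=C\,(\rho C\rho^{-1})\cdots(\rho^{d-1}C\rho^{1-d})\,\Delta^2 .
\]
Here $\rho^aC\rho^{-a}$ is the product of the negative full twists along the translated chords $c_s-a$.

Now keep only the vertices $2,4,\dots,2^m$. A full twist along a chord becomes trivial unless both of its endpoints are kept. The differences $2^j-2^i$, $i\ne j$, are distinct modulo $d$. So both endpoints of $c_s-a$ are kept only when $a=sB$, and then the twist becomes $[i_sj_s]^{-2}$. The resulting sub-braid is
\[
[i_1j_1]^{-2}\cdots[i_rj_r]^{-2}\,\Delta^2=\gamma\Delta^{-2n}.
\]
The covering has degree $d$, so the lift of $(\omega^k\Delta^{2l})^d$ has the sub-braid $(\gamma\Delta^{-2n})^k\Delta^{2l}$. We conclude that
\begin{equation}\label{eq:step2}
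L(\omega^k\Delta^{2l})\succeq L(\gamma^k\Delta^{-2(nk-l)})\qquad\text{for every large enough }n.
\end{equation}

\subsubsection*{Step 3. Removing the power and the full twists}

Let $\delta$ be any braid. Adding a strand if necessary, we assume that it has $m\geq2$ strands. Take $k$ small disjoint disks, each containing a translate of the same $m$ points. Let $\epsilon$ be the braid on $h=km$ strands that performs $\delta\Delta^2$ in the first disk, and then permutes the $k$ disks cyclically by parallel translation. The points of the first disk give a sub-braid of $\epsilon^k$, equal to $\delta\Delta^2$. So $\delta$ is a sub-braid of $\epsilon^k\Delta^{-2}$.

Take points $p_1,\dots,p_h$, joined to $t$ by arcs that meet only at $t$, and let $x_1,\dots,x_h$ be the corresponding meridians. For $d>h$, define a covering $\phi_d$ of degree $d$ by
\[
x_i\mapsto(i\ \ i+1)\quad\text{for }i<h,\qquad x_h\mapsto(h\ \ h+1\ \cdots\ d).
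\]
It is connected with Euler characteristic $d-(h-1)-(d-h)=1$, so it is a disk covering.

Let $D'$ be a regular neighborhood of the first $h-1$ arcs. Its preimage has a component that is a disk of degree $h$ over $D'$, and this covering of $D'$ does not depend on $d$. On the $h$ preimages of $t$ in this disk, the loops $x_1,\dots,x_{h-1}$ lift to the half-twists along a chain of $h-1$ arcs. These half-twists generate the braid group. Hence there is a word $w$ in $x_1,\dots,x_{h-1}$ such that, for every $d>h$, the lift of $\gamma=\Push(w)$ under $\phi_d$ has $\epsilon$ as a sub-braid.

Apply \eqref{eq:step2} to this pure braid $\gamma$, with $n$ so large that $d=nk-l>h$. The lift of $\gamma^k\Delta^{-2d}$ under $\phi_d$ has the sub-braid $\epsilon^k\Delta^{-2}$, and hence the sub-braid $\delta$. So $L(\omega^k\Delta^{2l})\succeq L(\delta)$, which proves Proposition \ref{prop:omega}. \qed

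\subsection{Proof of Theorem \ref{thm:three}}

Let $x,y$ be a meridian basis for two points $p_1,p_2$, and put $y_i=x^iyx^{-i}$. If $x$ has exponent sum $a$ in $w$, we can write $w=vx^a$, where $v$ is a word in the $y_i$.

\begin{lem}\label{lem:unroll}
Suppose that $a\neq0$. For a residue $r$ modulo $a$, let $c_r$ be the total exponent in $v$ of the letters $y_i$ with $i\equiv r$. If $\Push(y^{c_r}x^{a/|a|})$ is rich for some $r$, then $\Push(w)$ is rich.
\end{lem}

\begin{proof}
Take $n$ large, and consider the cyclic covering of degree $M=n|a|$ branched over $p_1$. The loop $x^M$ lifts to a meridian of the ramification point. The loops $y_i$ lift to meridians of the $M$ preimages of $p_2$, where the preimage depends on $i$ modulo $M$. We have
\[
w^n=v_0\,v_a\cdots v_{(n-1)a}\,x^{na},
\]
where $v_j$ is $v$ with all indices increased by $j$. So $w^n$ lifts to a closed loop.

Choose $s\equiv r\pmod a$ with $|s-na/2|\leq|a|$. For large $n$, no index in this product other than $s$ is congruent to $s$ modulo $M$, and $y_s$ has total exponent $c_r$. Keep only the ramification point, the preimage of $p_2$ encircled by $y_s$, and the base preimage of $t$. The lifted loop becomes $y_s^{c_r}(x^M)^{a/|a|}$, and $x^M,y_s$ is a meridian basis. So a lift of $\Push(w)^n$ has a sub-braid conjugate to $\Push(y^{c_r}x^{a/|a|})$.
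\end{proof}

Now let $\beta$ be a pure 3-braid with distinct linking numbers. Multiplying by a power of $\Delta^2$, we may assume that the middle one is zero. The two strands that realize it form a trivial braid. So $\beta=\Push(w)$, where $x$ has exponent sum $a>0$ and $y$ has exponent sum $b<0$ in $w$.

The numbers $c_r$ add up to $b$, so one of them, say $c$, is negative. By the lemma, it suffices to show that $\Push(xy^c)$ is rich. Apply the lemma again, with the roles of $x$ and $y$ exchanged. The word $v$ is now the single letter $x$, so it suffices to show that $\Push(xy^{-1})$ is rich. This braid is conjugate to $\omega$, and Proposition \ref{prop:omega} finishes the proof. \qed

\section{Braids together with their axes}\label{sec:axis}

This section is not needed for Theorems \ref{thm:main} and \ref{thm:all-links}. To prove Theorem \ref{thm:axis}, we show how to reach three distinct linking numbers by cyclic coverings.

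\subsection{Two more criteria}

\begin{lem}\label{lem:path}
Let $\beta$ be a pure 4-braid whose linking numbers satisfy
\[
\ell_{12}=\ell_{23}=\ell_{34}=c\neq0,\qquad \ell_{13}=\ell_{14}=\ell_{24}=0 .
\]
Then $\beta$ is rich.
\end{lem}

\begin{proof}
Represent $\beta$ by functions $z_j(\tau)$ of period one, with $z_3=0$. Choose $M>|c|$ coprime to $c$, and put $\zeta=e^{2\pi i/M}$. Under the covering $z\mapsto z^M$, the braid $\beta^M$ lifts to a pure braid whose nonzero strands are $z_{j,s}=\zeta^sz_j^{1/M}$, for $s\in\Z/M$ and $\tau\in[0,M]$. Since $z_i-z_j=\prod_s(z_{i,0}-z_{j,s})$, we have
\begin{equation}\label{eq:sum}
\sum_s\lk(z_{i,0},z_{j,s})=M\ell_{ij}.
\end{equation}

Shifting $\tau$ by one fixes $z_{1,0}$, and multiplies $z_{2,s}$ and $z_{4,s}$ by $\zeta^c$. As $c$ is a unit modulo $M$, the numbers $\lk(z_{1,0},z_{2,s})$ and $\lk(z_{1,0},z_{4,s})$ do not depend on $s$. By \eqref{eq:sum} they equal $c$ and $0$.

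The same shift multiplies $z_{2,0}-z_{4,s}$ by $\zeta^c$. Hence $\lk(z_{2,0},z_{4,s})\equiv c\pmod M$, and in particular this number is not zero. By \eqref{eq:sum}, it differs from $c$ for some $s$. Now Theorem \ref{thm:three} applies to $z_{1,0},z_{2,0},z_{4,s}$.
\end{proof}

The induction in the next proof is Magnus's method for one-relator groups (see \cite{LS}).

\begin{lem}\label{lem:magnus}
Let $w$ be a cyclically reduced word in a meridian basis $x_1,\dots,x_m$. Suppose that $w$ involves at least two generators, and that at most one generator has nonzero exponent sum. Then $\Push(w)$ is rich.
\end{lem}

\begin{proof}
We use induction on the length of $w$. Some generator, say $x_1$, occurs in $w$ with exponent sum zero. Rewrite $w$ as a word $w_0$ in the letters $y_{j,s}=x_1^sx_jx_1^{-s}$, $j\geq2$. This deletes the letters $x_1^{\pm1}$, and two letters that were separated by a nonzero power of $x_1$ receive different indices $s$. So $w_0$ is shorter than $w$, is cyclically reduced, and involves at least two generators.

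Take the cyclic covering branched over $p_1$ of a large degree $M$, and forget the ramification point. The $y_{j,s}$, $s\in\Z/M$, form a meridian basis for the remaining fixed points $p_{j,s}$. The preimage $t_0$ of $t$ travels along $w_0$. The preimage $t_r$ travels along the same word with the indices $s$ increased by $r$.

If at most one generator has nonzero exponent sum in $w_0$, we are done by induction. If two of them have different nonzero exponent sums, Theorem \ref{thm:three} applies to the corresponding fixed points and $t_0$.

In the remaining case, there are at least two nonzero exponent sums, and they all have the same value $c$. The exponent sum of $x_j$ in $w$ is the sum over $s$ of those of the $y_{j,s}$. So all the nonzero sums belong to a single $j$. Let $s$ and $s+r$ be the least and the greatest indices for which the sum is nonzero, and consider the strands
\[
p_{j,s},\quad t_0,\quad p_{j,s+r},\quad t_r .
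\]
Consecutive strands in this list have linking number $c$. We have $\lk(p_{j,s},p_{j,s+r})=0$, and also $\lk(p_{j,s},t_r)=0$ because $s$ is least and $M$ is large. Finally, $t_r$ is $t_0$ rotated by a constant angle about the ramification point. So $\lk(t_0,t_r)$ is the winding number of $t_0$ about that point, which is zero. Lemma \ref{lem:path} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:axis}}

We show that $\beta$ is rich in each case in which universality is claimed.

\textbf{Case: a pseudo-Anosov 3-braid.} Passing to a power, we assume that $\beta$ is pure. By Theorem \ref{thm:three}, we may assume that two linking numbers are equal, and after multiplying by a power of $\Delta^2$, that both are zero. Name the strands so that $\lk(p_1,p_2)=\lk(p_1,t)=0$. Then $\beta=\Push(w)$, where $x_1$ has exponent sum zero in $w$, and we may take $w$ cyclically reduced. The word $w$ is not a power of $x_2$, because $\beta$ is not a power of a Dehn twist. So $w$ involves both generators, and Lemma \ref{lem:magnus} applies.

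Together with Theorem \ref{thm:three} and Lemma \ref{lem:inherit}, this also proves part (2).

\textbf{Case: $\beta$ is pseudo-Anosov, $n$ is prime and $\widehat\beta$ is a knot.} Number the strands by $\Z/n$ so that $\beta$ shifts them by one. The linking numbers $\ell_{ij}$ of the pure braid $\beta^n$ depend only on $i-j$.

Suppose that they are all equal to some $\ell$. Then $\beta^n\Delta^{-2\ell}$ is nontrivial and has zero linking numbers. A minimal nontrivial sub-braid of it has the form $\Push(w)$, with $w\neq1$ and all exponent sums zero. So Lemma \ref{lem:magnus} applies.

Otherwise, let $c$ be one of the values, and let $G$ be the graph on $\Z/n$ whose edges are the pairs with $\ell_{ij}=c$. Since $n$ is prime, both $G$ and its complement are connected. By Seinsche's theorem \cite{Seinsche}, such a graph contains an induced path on four vertices, which we rename $1,2,3,4$ in order. Consider the triples $\{1,3,4\}$ and $\{1,2,4\}$. Either Theorem \ref{thm:three} applies to one of them, or $\ell_{13}=\ell_{14}=\ell_{24}\neq c$. In the second case, Lemma \ref{lem:path} applies after multiplying by a power of $\Delta^2$.

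\textbf{The converse in part (1).} The exterior of $L(\beta)$ is the mapping torus of $\beta$ on a disk with $n$ holes. It is Seifert fibered if $\beta$ is periodic, and a graph manifold if $\beta$ is a reducible 3-braid. A braid that permutes a prime number of strands cyclically is not reducible, since its outermost reducing curves would divide the strands into blocks of equal size. So if $\beta$ is not pseudo-Anosov, Lemma \ref{lem:graph} shows that $L(\beta)$ is not universal. \qed

\section{A four-fold covering of $K_q$}\label{sec:knots}

We now prove Proposition \ref{prop:cover}, in four steps. The first two compute the preimage of $K_q$ in a four-fold covering. The third shows that one component of this preimage is a braid axis for the other two. The fourth computes the linking numbers.

The \emph{half-twist along a path} is the counterclockwise rotation by $\pi$ of a thin neighborhood of the path. For a path with successive edge half-twists $s_1,s_2$ it equals $s_1s_2s_1$, and for a path with three edges it equals $s_1s_2s_1s_3s_2s_1$. We write $H(\cdots)$ for the half-twist along the polygonal path with the given vertices. For $i,j,k,l$ in counterclockwise order,
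\begin{align}
H(i,k,j)&=[jk]^2[ij],\label{eq:H3}\\
H(i,l,k,j)&=[jk]^2[kl][jk]^2[ij]=[jl]^2[kl][jl]^2[ij].\label{eq:H4}
\end{align}
Indeed, by \eqref{eq:bkl} we have $[jk][ik][jk]=[jk]^2[ij]$ and
\[
[jk][kl][jk]\cdot[il][kl][jk]=[jk][kl][jk]\cdot[kl][jk][ij]=[jk]^2[kl][jk]^2[ij].
\]
The last equality in \eqref{eq:H4} holds because $[jk]^2[kl][jk]^2[kl]$ and $[jl]^2[kl][jl]^2[kl]$ both equal the full twist on the triangle $jkl$.

\subsection*{Step 1. Lifting the braid}

Let $a,b,m$ be the vertices of a triangle $T\subset D$, in counterclockwise order. Put $\sigma_1=[bm]$ and $\sigma_2=[am]$. Then $[ab]=\sigma_1^{-1}\sigma_2\sigma_1$ by \eqref{eq:bkl}, and
\[
\beta=[am]^3\,[bm]^3\,[ab]^{4q}=\sigma_2^3\,\sigma_1^2\,\sigma_2^{4q}\,\sigma_1 .
\]
This braid is conjugate to $\sigma_1^{4q}\sigma_2\sigma_1^3\sigma_2^2$, so its closure is $K_q$.

Take the base point inside $T$. Let $\phi$ be the four-fold covering that sends the straight meridians of $a$, $m$, $b$ to the transpositions $(1\,2)$, $(2\,3)$, $(3\,4)$, respectively. It is a disk covering. The preimage of $T$ is a chain of four triangles, where consecutive ones share a vertex over $a$, $m$ and $b$, in this order.

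By an orientation-preserving homeomorphism, we identify this chain with the following triangles in a convex 9-gon. The vertices over $(a,b,m)$ are listed in that order, which is counterclockwise in each case:
\[
(9,1,2),\qquad(9,3,8),\qquad(4,7,8),\qquad(6,7,5).
\]
The preimages of the sides of $T$ are then the following paths.
\begin{center}
\begin{tabular}{c|c}
side & components of the preimage\\ \hline
$am$ & $(2,9,8,4)$ and $(5,6)$\\
$bm$ & $(3,8,7,5)$ and $(1,2)$\\
$ab$ & $(1,9,3)$ and $(4,7,6)$
\end{tabular}
\end{center}

Suppose that each component of the preimage of an arc is a path whose number of edges divides $n$. Then the $n$-th power of the half-twist along the arc lifts, and on a component with $e$ edges the lift is the $(n/e)$-th power of the half-twist along it (see \cite[Section 3.1]{RV}, and \cite{MP} for liftable braids in general). Hence $\beta$ lifts to
\[
\widetilde\beta=H(2,9,8,4)\,[56]^3\cdot H(3,8,7,5)\,[12]^3\cdot H(1,9,3)^{2q}\,H(4,7,6)^{2q}.
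\]
By Proposition \ref{prop:moves}, $K_q$ dominates the closure of $\widetilde\beta$.

\subsection*{Step 2. Two positive destabilizations}

From \eqref{eq:H3}, \eqref{eq:H4} and \eqref{eq:bkl} we get
\begin{align*}
H(2,9,8,4)&=[48]^2[89][48]^2[24], & H(1,9,3)&=[39]^2[13],\\
H(3,8,7,5)&=[58]^2[35][78][38]^2, & H(4,7,6)&=[67]^2[46].
\end{align*}
For $H(3,8,7,5)$ we used the second form in \eqref{eq:H4}, together with $[58]^2[35]=[35][38]^2$. For $i<j\leq6$, put
\[
X_j=[j8]^2,\qquad Y_{ij}=[j8]^2[ij]=H(i,8,j).
\]

The factor $H(4,7,6)$ commutes with $H(1,9,3)$, $[12]$ and $[38]$. So we can move its power to the left, until it follows $[78]$. Since $[78][67]=[68][78]$, we have $[78]\,H(4,7,6)=Y_{46}\,[78]$.

Next, conjugate $H(1,9,3)^{2q}$ to the front of the word, and commute it past $[48]^2$. Since $[39][89]=[89][38]$, we have $H(1,9,3)\,[89]=[89]\,Y_{13}$. Thus $\widetilde\beta$ is conjugate to
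\[
X_4\,[89]\,Y_{13}^{2q}\,Y_{24}\,[56]^3\,Y_{35}\,Y_{46}^{2q}\,[78]\,X_3\,[12]^3 .
\]
The vertex $9$ occurs only in the letter $[89]$, and the vertex $7$ only in the letter $[78]$. Both chords are sides of the polygon, so we can remove these vertices by positive destabilizations. The closure of $\widetilde\beta$ is therefore transversely isotopic to the closure of the 7-braid
\begin{equation}\label{eq:word}
\beta'=X_4\,Y_{13}^{2q}\,Y_{24}\,[56]^3\,Y_{35}\,Y_{46}^{2q}\,X_3\,[12]^3 .
\end{equation}
This closure has three components. We call them $R$, $U$ and $V$; they consist of the strands $\{8\}$, $\{1,2,4\}$ and $\{3,5,6\}$, respectively.

\subsection*{Step 3. Changing the axis}

Place the vertex $8$ at the origin, and the vertices $1,\dots,6$ in counterclockwise order on a short arc of the circle $|z|=1/2$. The seven points are still in convex position. We realize the factors of \eqref{eq:word} by motions in which the origin stays fixed and no argument ever decreases.
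\begin{itemize}
\item For $X_j$, the point at position $j$ moves radially inwards, makes one counterclockwise turn near the origin, and moves radially back.
\item For $Y_{ij}$, the points at positions $i$ and $j$ move radially inwards. They turn counterclockwise together, without overtaking each other, until each reaches the ray on which the other started. Then they move radially outwards.
\item For $[12]^3$ and $[56]^3$, three times in succession, the rear point of the pair overtakes the other on the outside.
\end{itemize}
The last motion leaves the pair slightly ahead of its original positions. This does no harm. Before $[12]^3$ occurs again, positions $1$ and $2$ are vacated and refilled, in this order, by $Y_{13}$ and $Y_{24}$. We start these moves from the displaced positions and end them at the original ones. The same applies to positions $5$ and $6$, with $Y_{35}$ and $Y_{46}$.

Along each of $U$ and $V$, the function $\arg z$ is now nondecreasing and nonconstant. After a $C^0$-small perturbation, the motion is smooth and $\arg z$ has positive derivative. In $S^3$ we then have $R=\{z=0\}$, and both $\arg z$ and $\arg w$ have positive derivative along $U\cup V$. So $\alpha_{std}$ is positive on $R\cup U\cup V$, and by Lemma \ref{lem:adapted} this link is the transverse closure of $\beta'$.

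The contactomorphism $(z,w)\mapsto(w,z)$ takes $R$ to the axis $A$, and takes $U\cup V$ to a closed braid $\widehat\gamma$ to which $\alpha_{std}$ is adapted. By Lemma \ref{lem:adapted} again, the closure of $\beta'$ is contactomorphic to $L(\gamma)$. Hence $K_q\succeq L(\gamma)$.

\subsection*{Step 4. Computing the linking numbers}

Fix a ray from the origin that misses the short arc. We give each moving point an integer \emph{height}, which increases by one each time the point crosses this ray. Table \ref{tab:heights} shows a choice of initial heights, and the heights after each factor of \eqref{eq:word}.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccccc}
position & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\
component & $U$ & $U$ & $V$ & $U$ & $V$ & $V$\\ \hline
start & $2$ & $q+2$ & $0$ & $0$ & $q$ & $2q$\\
after $X_4$ & $2$ & $q+2$ & $0$ & $1$ & $q$ & $2q$\\
after $Y_{13}^{2q}$ & $q+2$ & $q+2$ & $q$ & $1$ & $q$ & $2q$\\
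after $Y_{24}$ & $q+2$ & $2$ & $q$ & $q+2$ & $q$ & $2q$\\
after $[56]^3$ & $q+2$ & $2$ & $q$ & $q+2$ & $2q$ & $q$\\
after $Y_{35}$ & $q+2$ & $2$ & $2q+1$ & $q+2$ & $q$ & $q$\\
after $Y_{46}^{2q}$ & $q+2$ & $2$ & $2q+1$ & $2q+2$ & $q$ & $2q$\\
after $X_3$ & $q+2$ & $2$ & $2q+2$ & $2q+2$ & $q$ & $2q$\\
after $[12]^3$ & $2$ & $q+2$ & $2q+2$ & $2q+2$ & $q$ & $2q$
\end{tabular}
\medskip
\caption{Heights of the six moving points.}\label{tab:heights}
\end{table}

Each of $U$ and $V$ winds $N=2q+2$ times around $R$. So $\gamma$ has two components of $N$ strands each, and $\gamma^N$ is pure. The closure of $\gamma^N$ is the preimage of $U\cup V$ in the $N$-fold cyclic covering branched along $R$. We compute its linking numbers in the picture of Step 3, where this covering is $z\mapsto z^N$ on each page.

The first and last rows of Table \ref{tab:heights} agree modulo $N$, so the heights single out lifts $u_0$ of $U$ and $v_0$ of $V$. Adding $s\in\Z/N$ to the heights gives the other lifts $u_s$ and $v_s$. Each lift is a closed 3-braid that winds once around the origin. For two distinct lifts $C$ and $C'$,
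\begin{equation}\label{eq:lk}
\lk(C,C')=3+\#\{C'\text{ overtakes }C\text{ on the outside}\}-\#\{C\text{ overtakes }C'\text{ on the inside}\}.
\end{equation}
Indeed, if $C$ were the outer one at every overtaking, it could be pushed radially beyond $C'$, and it would link each of the three strands of $C'$ once. Each overtaking at which $C'$ is the outer one is a crossing change, with the sign shown.

The \emph{gap} of an overtaking downstairs is the height of the overtaking point minus the height of the overtaken point, at that moment. The overtaking lifts to one in which $u_0$ overtakes $u_s$, or $v_s$, exactly when its gap is congruent to $s$ modulo $N$. Table \ref{tab:gaps} lists all overtakings on the inside made by points of $U$. It is read off from Table \ref{tab:heights}. During $Y_{13}^{2q}$ and $Y_{46}^{2q}$, the moving point of $U$ makes $q$ full turns, indexed by $i=0,\dots,q-1$.

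\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
factor & points of $V$ overtaken & points of $U$ overtaken\\ \hline
$X_4$ & $(5)\ {-q}$;\quad $(6)\ {-2q}$;\quad $(3)\ 1$ & $(1)\ {-1}$;\quad $(2)\ {-q-1}$\\
$Y_{13}^{2q}$ & $(5)\ 2+i-q$;\quad $(6)\ 2+i-2q$ & $(2)\ i-q$;\quad $(4)\ 1+i$\\
$Y_{24}$ & $(5)\ 1-q$;\quad $(6)\ 1-2q$;\quad $(3)\ 2$ & $(1)\ {-q}$\\
$Y_{46}^{2q}$ & $(5)\ 2+i$;\quad $(3)\ 2+i-q$ & $(1)\ 1+i$;\quad $(2)\ q+1+i$
\end{tabular}
\medskip
\caption{Gaps of the inside overtakings made by $U$. The position of the overtaken point is in parentheses.}\label{tab:gaps}
\end{table}

The gaps in the middle column form the two intervals of integers $[-2q,1]$ and $[-q,q+1]$, together with the numbers $1$ and $2$. Each interval is a complete system of residues modulo $N$. There are no outside overtakings between $U$ and $V$. So \eqref{eq:lk} gives
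\begin{equation}\label{eq:uv}
\lk(u_0,v_s)=\begin{cases}0&\text{if }s\equiv1\text{ or }2\pmod N,\\ 1&\text{otherwise.}\end{cases}
\end{equation}

The gaps in the right column form the two sets $[-q-1,-1]\cup[1,q]$ and $\{-1\}\cup[1,2q]$, together with the number $-q$. Each set contains every nonzero residue once. Since $q\not\equiv-q$, the lift $u_0$ overtakes $u_q$ on the inside exactly twice. The outside overtakings within $U$ come from $[12]^3$, and have gaps $q,-q,q$. So $u_q$ overtakes $u_0$ on the outside exactly once, at the gap $-q$. By \eqref{eq:lk}, $\lk(u_0,u_q)=3+1-2=2$.

Finally, $1-q$ is congruent to neither $1$ nor $2$ modulo $N$. Using \eqref{eq:uv} and the deck transformations, we obtain
\[
\lk(u_0,v_1)=0,\qquad \lk(u_q,v_1)=\lk(u_0,v_{1-q})=1,\qquad \lk(u_0,u_q)=2 .
\]
These are the linking numbers of three strands of $\gamma^N$. This proves Proposition \ref{prop:cover}, and with it Theorems \ref{thm:all-links} and \ref{thm:main}. \qed

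\end{document}
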